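\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{A short proof of the Bi-LF Positive Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, stated by Gotti, Graia, and Panse, of the semidomains whose additive and multiplicative monoids are both length-factorial: up to isomorphism, they are the semiring of nonnegative integers and the unique factorization domains. The key fact is that, when the multiplicative monoid is length-factorial, the zeros of any additive map to the nonnegative integers form an ideal. The only outside tool is Dickson's lemma. The earlier proof depends on a published assertion that multiplicative length-factoriality implies factoriality in every semidomain. We do not use this assertion, and we show by an example that it is false.
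\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

As usual, $\zz$ and $\rr$ stand for the integers and the real numbers, and we write $\nn := \{1, 2, \ldots\}$ and $\nn_0 := \{0, 1, 2, \ldots\}$. Every monoid below is assumed to be commutative and cancellative.
\smallskip

An atomic monoid is \emph{length-factorial} if a factorization of an element is determined by its length. The notion is due to Coykendall and Smith, who showed that the integral domains with this property are exactly the unique factorization domains~\cite[Corollary 2.11]{CS11}. Chapman, Coykendall, Gotti, and Smith~\cite{CCGS21} later studied it in general monoids. There it is strictly weaker than factoriality, as the additive monoid $\nn_0 \setminus \{1\}$ shows.
\smallskip

By a \emph{semidomain} we mean a subset $S$ of a field that contains $0$ and $1$ and is closed under addition and multiplication. We call $S$ \emph{positive} if it embeds in the semiring $\rr_{\ge 0}$. A semidomain carries two monoids, $(S, +)$ and $S^* := (S \setminus \{0\}, \cdot)$, and it is \emph{bi-factorial} or \emph{bi-length-factorial} when both have the property in question.
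\smallskip

Baeth, Chapman, and Gotti conjectured that no positive semidomain other than $\nn_0$ is bi-factorial, and they asked whether any other is bi-length-factorial~\cite[Conjecture 7.7 and Question 7.8(2)]{BCG21}. Their conjecture was settled by Graia~\cite{oG26}; a second proof, due to Panse, is reported in~\cite{GGP26}. Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26} have since weakened factoriality to the Krull property, which length-factorial monoids need not have. The \emph{Bi-LF Positive Conjecture} of Bu, Vulakh, and Zhao~\cite[Conjecture 5.6]{BVZ23} predicts that every bi-length-factorial positive semidomain is bi-factorial. It is a special case of the following statement, the main theorem of Gotti, Graia, and Panse~\cite[Theorem 1.1]{GGP26}.

\begin{theorem}[Classification]\label{thm:main}
A semidomain is bi-length-factorial if and only if it is either isomorphic to $\nn_0$ or a unique factorization domain.
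\end{theorem}

The argument in~\cite{GGP26} has three stages. The first quotes~\cite[Corollary 5.4]{BVZ23} to conclude that $S^*$ is factorial. The second and longest shows that $(S, +)$ is factorial, by way of lattice points in cones, cancellation of divisibility across sums, and a sign analysis of the additive relation. The third treats bi-factorial semidomains. The result quoted in the first stage is false, even for positive semidomains (Example~\ref{ex:counter}). As written, the argument therefore covers only the case in which $S^*$ is already known to be factorial.
\smallskip

We prove Theorem~\ref{thm:main} in full, without first upgrading either monoid to a factorial one. The main step is the following.

\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
Let $S$ be a semidomain such that $S^*$ is length-factorial, and let $\lambda \colon S \to \nn_0$ be an additive map. If $g \in S$ and $\lambda(g) = 0$ then $\lambda(gs) = 0$ for every $s \in S$.
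\end{theorem}

When $(S, +)$ is reduced and length-factorial, one can write down, outside one easy case, an additive map whose zero set is $\nn_0 g$ for an additive atom $g$. Theorem~\ref{thm:vanishing} then gives $gS \subseteq \nn_0 g$, and so $S = \nn_0$.
\smallskip

Several ingredients come from earlier work. The quadratic polynomial in the proof of Theorem~\ref{thm:vanishing}, and the idea of multiplying it by the translates $a + n$, are taken from the bi-factorial case in~\cite[Lemma 4.1]{GGP26}. That proof shows that the value of the quadratic lies in $S$, and it uses the factoriality of both monoids to do so. Our observation is that this membership is not needed. It is enough that infinitely many of the products with the translates lie in $S$, and Dickson's lemma provides this. A related vanishing statement, that a divisor coordinate vanishing at $1$ and $s$ also vanishes at $s^2$, appears in~\cite[Section 5]{BGKP26}. Other borrowings are credited where they occur.
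\smallskip

Section~\ref{sec:background} fixes notation and describes the relations in a length-factorial monoid. We prove Theorem~\ref{thm:vanishing} in Section~\ref{sec:vanishing} and Theorem~\ref{thm:main} in Section~\ref{sec:classification}. Section~\ref{sec:example}, on which the proofs do not depend, contains the counterexample.

\bigskip
\section{Background}\label{sec:background}

\subsection{Monoids and Factorizations}

Let $M$ be a multiplicatively written monoid. For $x$ and $y$ in the quotient group of $M$, we write $x \sim y$, and call them \emph{associates}, if $x/y$ is a unit of $M$. An \emph{atom} is a nonunit that is not a product of two nonunits, and a \emph{prime} is a nonunit that divides a product only if it divides one of the factors. We call $M$ \emph{atomic} if each nonunit is a product of atoms.
\smallskip

Suppose that $M$ is atomic, and fix a set $A$ containing exactly one atom from each class of associate atoms. Let $\zz^{(A)}$ be the group of finitely supported integer vectors indexed by $A$, ordered coordinatewise, with standard basis $(e_a)_{a \in A}$. For $z \in \zz^{(A)}$, we denote the positive and negative parts by $z^+$ and $z^-$, so that $z = z^+ - z^-$, and we set
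\[
    \ell(z) := \sum_{a \in A} z_a \qquad \text{and} \qquad \pi(z) := \prod_{a \in A} a^{z_a}.
\]
A \emph{factorization} of $x \in M$ is a vector $X \ge 0$ with $\pi(X) \sim x$, and its \emph{length} is $\ell(X)$. The monoid is \emph{factorial} if every element has only one factorization. In particular, groups are factorial. Any two factorizations of an element differ by a member of the \emph{relation group} $\{z \in \zz^{(A)} : \pi(z) \sim 1\}$.
\smallskip

The next lemma is a form of the master factorization of~\cite{CS11, CCGS21}. The argument for its first part is the one in~\cite[Section 3.1]{GGP26}.

\begin{lemma}\label{lem:relation}
The following statements hold for a length-factorial monoid $M$.
\begin{enumerate}
    \item The relation group is $\zz\rho$ for some $\rho \in \zz^{(A)}$. If $\rho \ne 0$ then $\ell(\rho)$, $\rho^+$, and $\rho^-$ are all nonzero.
    \item Only finitely many atoms in $A$ are not prime.
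\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ is a relation with $\ell(z) = 0$ then $z^+$ and $z^-$ are factorizations of one element and have equal length, so $z = 0$. Thus $\ell$ embeds the relation group in $\zz$. A nonzero relation has coordinates of both signs because a nonempty product of atoms is not a unit.

(2) Let $p \in A$ satisfy $\rho_p = 0$. If $p$ divides $xy$ then $p$ occurs in some factorization of $xy$, and hence in all of them. In particular, it occurs in the sum of a factorization of $x$ and one of $y$, so it divides $x$ or $y$.
\end{proof}

We also use \emph{Dickson's lemma}~\cite{lD13}: for a finite set $B$, every infinite sequence in $\nn_0^B$ has an infinite coordinatewise nondecreasing subsequence. To see this, pass to a nondecreasing subsequence in one coordinate at a time.

\subsection{Semidomains}

For a semidomain $S$, we put
\[
    R := \{x - y : x, y \in S\} \qquad \text{and} \qquad I := S \cap (-S).
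\]
Then $R$ is a subring of the ambient field and is the group of differences of $(S, +)$. Hence every additive map $S \to \nn_0$ extends to a group homomorphism $R \to \zz$. The set $I$ is the group of units of $(S, +)$. It is stable under multiplication by $S$, so it is an ideal of $R$. We call $S$ \emph{additively reduced} if $I = \{0\}$, which forces the characteristic to be zero. At the other extreme, $S$ is a ring exactly when $-1 \in S$.

\bigskip
\section{The Vanishing Theorem}\label{sec:vanishing}

Length-factoriality enters the proof of Theorem~\ref{thm:vanishing} only through the following lemma.

\begin{lemma}[Two terms suffice]\label{lem:two-terms}
Let $(s_n)_{n \ge k}$ be a sequence in a length-factorial monoid $M$. There is an index $m \ge k$ with the following property. If $h$ lies in the quotient group of $M$ and $hs_k, hs_m \in M$ then $hs_n \in M$ for infinitely many $n$.
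\end{lemma}

\begin{proof}
Let $B \subseteq A$ consist of the nonprime atoms together with the atoms in one fixed factorization of $s_k$. This set is finite by Lemma~\ref{lem:relation}(2), and each atom in $A \setminus B$ is a prime that does not divide $s_k$. Write $s_n = b_nc_n$, where $b_n$ is a product of atoms in $B$ and $c_n$ is a unit times a product of atoms in $A \setminus B$. By Dickson's lemma, there is $m \ge k$ such that $b_m$ divides $b_n$ for infinitely many $n$.

Suppose that $hs_k, hs_m \in M$. Then $c_m$ divides $(hs_k)s_m = (hs_m)s_k$. Up to a unit, $c_m$ is a product of primes that do not divide $s_k$. Cancelling them one at a time shows that $c_m$ divides $hs_m$, that is, $hb_m \in M$. Hence $hs_n = (hb_m)(b_n/b_m)c_n \in M$ whenever $b_m$ divides $b_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
After replacing $\lambda$ by the additive map $s \mapsto \lambda(gs)$, we may assume that $\lambda(1) = 0$, and we must show that $\lambda = 0$. Extend $\lambda$ to $R$, and suppose that $\lambda(a) \ge 1$ for some $a \in S$. Put $k := \lambda(a^2) + 1$. For $n \ge k$, the element $s_n := a + n$ lies in $S^*$ because $\lambda(s_n) = \lambda(a) \ne 0$. Let $m \ge k$ be the index that Lemma~\ref{lem:two-terms} provides for this sequence, and set
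\[
    h := a^2 - ka + km \in R.
\]
Then $\lambda(h) = \lambda(a^2) - k\lambda(a) < 0$. In particular, $h \ne 0$, so both
\[
    hs_k = a^3 + k(m - k)a + k^2m \qquad \text{and} \qquad hs_m = a^3 + (m - k)a^2 + km^2
\]
belong to $S^*$. Thus $h$ lies in the quotient group of $S^*$, and the choice of $m$ gives $hs_n \in S$ for infinitely many $n$. For all such $n$,
\[
    0 \le \lambda(hs_n) = \lambda(ha) + n\lambda(h).
\]
This is impossible because $\lambda(h) < 0$.
\end{proof}

\bigskip
\section{From the Vanishing Theorem to the Classification}\label{sec:classification}

\subsection{The Additively Reduced Case}

Positive semidomains are additively reduced, so the next lemma already proves the Bi-LF Positive Conjecture.

\begin{lemma}\label{lem:reduced}
If $S$ is an additively reduced bi-length-factorial semidomain then $S \cong \nn_0$.
\end{lemma}

\begin{proof}
The characteristic is zero, so we may regard $\nn_0$ as a subset of $S$. It suffices to find a nonzero $g \in R$ with $gS \subseteq \zz g$. Indeed, cancelling $g$ then gives $S \subseteq \zz$, and reducedness excludes the negative integers. Let $A$ and $\rho$ be as in Lemma~\ref{lem:relation} for the monoid $(S, +)$. Then $A$ is nonempty, and the additive group of $R$ is $\zz^{(A)}/\zz\rho$.

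If $\rho \ne 0$ and $A$ has exactly two elements then this group is finitely generated, torsion-free, and of rank one. It is therefore cyclic, and we take $g$ to be a generator.

In every other case, we can choose $g \in A$ so that the coordinates $\rho_a$ with $a \ne g$ either all vanish or include both signs. If $\rho = 0$ then any atom will do. If $\rho \ne 0$, pick one atom with a positive coordinate and one with a negative coordinate, and let $g$ be a third atom. Put $P := \sum_{a \ne g} \rho^+_a$ and $N := \sum_{a \ne g} \rho^-_a$. Set $\lambda(g) := 0$ and, for $a \in A \setminus \{g\}$,
\[
    \lambda(a) :=
    \begin{cases}
        N & \text{if } \rho_a > 0,\\
        P & \text{if } \rho_a < 0,\\
        1 & \text{if } \rho_a = 0.
    \end{cases}
\]
Since $\sum_{a \in A} \rho_a\lambda(a) = PN - NP = 0$, these values define an additive map $\lambda \colon S \to \nn_0$. By the choice of $g$, this map is positive on every atom other than $g$, so its zero set is $\nn_0 g$. Theorem~\ref{thm:vanishing} now gives $gS \subseteq \nn_0 g$.
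\end{proof}

\subsection{Semidomains with a Nonzero Additive Unit}

As in~\cite[Lemma 2.1]{GGP26}, which assumes that $S^*$ is factorial, the starting point is that $x$ and $-x$ have the same square.

\begin{lemma}\label{lem:ring}
Let $S$ be a semidomain such that $(S, +)$ is atomic and $S^*$ is length-factorial. If $S$ is not additively reduced then $S$ is a ring.
\end{lemma}

\begin{proof}
Suppose that $I \ne \{0\}$ but $-1 \notin S$. Let $\pi$ and $\rho$ refer to the monoid $S^*$. Take any nonzero $x \in I$ and any factorizations $X$ of $x$ and $Y$ of $-x$. Since $\pi(X - Y) \sim -1 \not\sim 1$, the vector $2(X - Y)$ is a relation while $X - Y$ is not. Hence $\rho \ne 0$ and $2(X - Y) = t\rho$ with $t$ odd. It follows that $\eta := \rho/2$ is an integer vector, that $X - Y = t\eta$, and that $\pi(\eta) \sim \pi(t\eta) \sim -1$. The element $w := \pi(\eta^+)$ therefore satisfies $-w \sim \pi(\eta^-)$, so both $\pi(\eta^+)$ and $\pi(\eta^-)$ lie in $I$. Moreover, $X \ge (t\eta)^+$. As $\eta$ does not depend on $x$ or $X$, we have shown that
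\begin{equation}\label{eq:dominate}
    X \ge \eta^+ \ \text{ or } \ X \ge \eta^- \quad \text{for every factorization $X$ of a nonzero element of $I$.}
\end{equation}
Consequently, $wR \subseteq I \subseteq wS \cup (-w)S$, and cancelling $w$ gives $R = S \cup (-S)$.

Thus, of any two additive atoms, one divides the other in $(S, +)$, and so they differ by an element of $I$. Since $(S, +)$ is atomic and is not a group, $S = I + \nn_0 b$ for some additive atom $b$. We have $b^2 \notin I$, for otherwise every product of two elements of $S$, including $1 \cdot 1$, would lie in $I$. Hence no positive multiple of $b^2$ lies in $I$. A product of two elements of $S \setminus I$ is congruent modulo $I$ to such a multiple, so $S \setminus I$ is closed under multiplication.

Because $\pi(\eta^+) \in I$, some multiplicative atom $p$ with $\eta_p > 0$ must then lie in $I$. Apply~\eqref{eq:dominate} to its factorization $e_p$. The vector $\eta^-$ is nonzero and vanishes at $p$, so the only possibility is $\eta^+ = e_p$. By symmetry, $\eta^-$ also has length one. Therefore $\ell(\rho) = 0$, contrary to Lemma~\ref{lem:relation}(1).
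\end{proof}

For rings, the result we need is the theorem of Coykendall and Smith~\cite[Corollary 2.11]{CS11}. We give a short proof that adapts the idea behind~\cite[Theorem 6.4]{CCGS21}.

\begin{lemma}[Coykendall--Smith]\label{lem:domain}
If $S$ is an integral domain and $S^*$ is length-factorial then $S$ is a unique factorization domain.
\end{lemma}

\begin{proof}
Let $A$, $\pi$, and $\rho$ refer to $S^*$, and suppose that $\rho \ne 0$. Choose $p, q \in A$ with $\rho_p > 0 > \rho_q$, and write $\pi(\rho^-) = q^nc$, where $c$ is a product of atoms in $A \setminus \{p, q\}$. Since $p$ divides $\pi(\rho^+) \sim q^nc$, it also divides $y := (p + q)^nc$. As $S$ is a ring, neither $p$ nor $q$ divides $p + q$. Hence $y$ is nonzero and has a factorization $X$ with $X_p = X_q = 0$. It also has a factorization $X + t\rho$ in which $p$ occurs. Then $t > 0$, so the $q$-coordinate of this factorization is negative, a contradiction.
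\end{proof}

\subsection{Completion of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be bi-length-factorial. If $S$ is additively reduced then $S \cong \nn_0$ by Lemma~\ref{lem:reduced}. If not then $S$ is a ring by Lemma~\ref{lem:ring}, and so a unique factorization domain by Lemma~\ref{lem:domain}.

For the converse, both monoids of $\nn_0$ are free, while a unique factorization domain has a factorial multiplicative monoid and a group as its additive monoid. These semidomains are therefore bi-factorial and, in particular, bi-length-factorial.
\end{proof}

\bigskip
\section{Multiplicative Length-Factoriality Alone}\label{sec:example}

It is asserted in~\cite[Corollary 5.4]{BVZ23} that $S^*$ is factorial whenever $S$ is a semidomain and $S^*$ is length-factorial. We close with a counterexample, which explains why the proofs above could not begin by assuming that $S^*$ is factorial.

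\begin{example}\label{ex:counter}
Let $F$ be the set of polynomials in $\zz[x]$ that are strictly positive on the interval $[0, 1]$, and put
\[
    S := \{0\} \cup \{x^kf : k \in \nn_0 \setminus \{1\},\ f \in F\}.
\]
This set contains $1$ and is closed under multiplication. It is closed under addition because, for $k \le l$ and $f, g \in F$, we have $x^kf + x^lg = x^k(f + x^{l - k}g)$ with $f + x^{l - k}g \in F$. Thus $S$ is a semidomain, and evaluation at a transcendental number in $(0, 1)$ shows that it is positive.

An irreducible factor in $\zz[x]$ of a member of $F$ has no zero in $[0, 1]$, so exactly one of its two associates lies in $F$. As $\zz[x]$ is a unique factorization domain, the multiplicative monoid $F$ is free on the irreducibles of $\zz[x]$ that it contains. Since no member of $F$ vanishes at $0$, the map $x^kf \mapsto (k, f)$ is an isomorphism
\[
    S^* \cong (\nn_0 \setminus \{1\}, +) \times F.
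\]
A factorization of $x^kf$ therefore consists of the unique factorization of $f$, together with $i$ copies of the atom $x^2$ and $j$ copies of the atom $x^3$, where $2i + 3j = k$. Its length determines $i + j$, and hence both $i$ and $j$. So $S^*$ is length-factorial. It is not factorial, because $(x^2)^3 = (x^3)^2$. \hfill $\blacksquare$
\end{example}

The argument in~\cite[Section 5]{BVZ23} infers that an atom dividing a sum and one of its two summands also divides the other summand. This is valid in a ring, and we used it in Lemma~\ref{lem:domain}, but it can fail in a semidomain. In Example~\ref{ex:counter}, the atom $x^2$ divides $x^2 + x^3 = x^2(1 + x)$ and does not divide $x^3$.

\bigskip
\end{document}
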